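# A short proof of the Nguyen–Véron theorem on fractional absorption equations with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Véron proved existence, uniqueness, monotonicity and stability for $(-\Delta)^su+f(u)=\tau$ with a measure $\mu$ as boundary value, when $f$ is subcritical and $1/2<s<1$. We give a short proof, valid for all $0<s<1$. We regard the interior datum, the boundary datum and the absorption term as one measure on $\overline\Omega$. The theorem then follows from two elementary lemmas and Schaefer's fixed point theorem.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded $C^2$ domain, and let $0<s<1$. Put
$$\rho(x)=\operatorname{dist}(x,\partial\Omega),\qquad dm=\rho^s\,dx\ \text{ on }\Omega,\qquad q=\frac{N+s}{N-s}.$$
Write $L=(-\Delta)^s=\lim_{\varepsilon\to0}L_\varepsilon$, where
$$L_\varepsilon v(x)=\int_{\mathbb R^N}(v(x)-v(y))\,j_\varepsilon(x-y)\,dy,\qquad j_\varepsilon(z)=a_{N,s}|z|^{-N-2s}\mathbf 1_{\{|z|\ge\varepsilon\}}.$$
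Let $G(x,y)$ be the Green function of $L$ in $\Omega$. Let $M(x,z)=\lim_{y\to z}G(x,y)/G(x_0,y)$ be the Martin kernel, where $z\in\partial\Omega$ and $x_0\in\Omega$ is fixed. The same letters denote the corresponding integral operators. Functions on $\Omega$ are extended by zero.

The *data* are a signed Radon measure $\tau$ on $\Omega$ with $\int\rho^s\,d|\tau|<\infty$ and a finite signed measure $\mu$ on $\partial\Omega$. Data *converge weakly* if $\int\zeta\rho^s\,d\tau_n\to\int\zeta\rho^s\,d\tau$ and $\int\zeta\,d\mu_n\to\int\zeta\,d\mu$ for all $\zeta\in C(\overline\Omega)$.

The test space $\mathbb X$ consists of the functions $\xi\in C(\mathbb R^N)$, vanishing outside $\Omega$, such that:

- $L\xi$ exists everywhere in $\Omega$ and is bounded;
- for all small $\varepsilon$, the functions $|L_\varepsilon\xi|$ have a common majorant in $L^1(m)$.

A *weak solution* with data $(\tau,\mu)$ is a function $u\in L^1(\Omega)$ with $f(u)\in L^1(m)$ and
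$$\int_\Omega\big(uL\xi+f(u)\xi\big)\,dx=\int_\Omega\xi\,d\tau+\int_\Omega M[\mu]\,L\xi\,dx\qquad\text{for all }\xi\in\mathbb X.\tag{1}$$
These are the definitions of [NV].

**Theorem.** *Let $f\in C(\mathbb R)$ be nondecreasing, with $f(0)=0$ and*
$$\int_1^\infty\big(f(t)-f(-t)\big)\,t^{-1-q}\,dt<\infty.\tag{2}$$

**I.** *For all data $(\tau,\mu)$ there is a unique weak solution $u$. The map $(\tau,\mu)\mapsto u$ is nondecreasing, and*
$$u=G[\tau-f(u)]+M[\mu],\tag{3}$$
$$-G[\tau^-]-M[\mu^-]\le u\le G[\tau^+]+M[\mu^+].\tag{4}$$

**II.** *If $(\tau_n,\mu_n)\to(\tau,\mu)$ weakly, the corresponding solutions satisfy $u_n\to u$ in $L^1(\Omega)$ and $f(u_n)\to f(u)$ in $L^1(m)$. The latter convergence also holds in $L^p(m)$ for every $p>1$ such that $|f|^{p-1}f$ satisfies (2).*

For $s>1/2$ this is Theorem C of [NV], the main result announced at the start of its abstract. There the last convergence is printed in $L^p(m)$ with $p$ unspecified, and the proof gives $p=1$. Section 6 shows that the range of $p$ above is the largest possible.

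## 2. Earlier work and what is new

The boundary problem for the Laplacian is due to Gmira and Véron [GV]. The fractional problem with $\mu=0$ is due to Chen and Véron [CV].

The proof in [NV] has three stages.

1. It develops a boundary trace, which is the source of the restriction $s>1/2$. Comparison is deduced from this trace, Kato's inequality, an exhaustion of $\Omega$ and the Martin representation theorem.
2. It solves the problem for $L^1$ data in three steps, starting from an earlier nonlinear existence theorem.
3. It approximates measures by functions, using Marcinkiewicz estimates for $G$ and $M$ and a compactness theorem from [CV].

Other work covers parts of the statement, often for more general operators and including $s\le1/2$.

- Abatangelo [A], Bogdan, Jarohs and Kania [BJK], and Biočić, Vondraček and Wagner [BVW] treat boundary data by means of Schauder's theorem, sub- and supersolutions, and approximation.
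- Klimsiak and Rozkosz [KR, Theorem 5] obtain existence and uniqueness with a boundary measure and an interior measure that charges no set of zero capacity. They use backward stochastic differential equations.
- Huynh and Nguyen [HN] are closest to our approach. They treat general interior measures and isolated boundary singularities. They prove compactness of $G$ by regularizing the kernel and applying the Riesz–Fréchet–Kolmogorov theorem. They prove Kato's inequality through variational solutions.

**What is new** is a proof of the whole theorem, for all $s$, from two short lemmas.

- Lemma 1 says that the nonlinear term depends continuously on a measure on $\overline\Omega$, from weak-\* convergence to norm convergence. One splitting of the kernel proves it. It gives both existence and stability, with no truncation of $f$, no sub- and supersolution theorem, and no preliminary theory for smooth or $L^1$ data.
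- Lemma 2 gives comparison from the antisymmetry of one double integral. It uses no boundary trace, Martin representation theorem, Sobolev space or stochastic process.

We use no result of [NV] and quote no result on semilinear equations.

Several ingredients are classical. Normalizing the Green function so that it extends to the boundary is Martin's idea, and boundary data are obtained as limits of interior data in [AGV]. The splitting is the usual one for weak-type bounds on Riesz potentials. The passage from such a bound to uniform integrability is as in [GV, CV, NV]. Lemma 2 is a form of the domination principle, and (11) below is a form of Kato's inequality. We prove both.

The results of [NV] on separable solutions and strong singularities for $f(u)=u^p$ (Theorems E and F) are separate and are not considered here.

## 3. One kernel and one measure

We use three standard facts about the linear Green function. Throughout, $r=|x-y|$.

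**(G1)** $G$ is symmetric and $G(x,y)\asymp\min\{r^{2s-N},\ \rho(x)^s\rho(y)^sr^{-N}\}$. See [CS, Corollary 1.3].

**(G2)** For each $x\in\Omega$, the function $K(x,y)=G(x,y)/\rho(y)^s$ extends continuously to $y\in\overline\Omega\setminus\{x\}$. This is the boundary regularity theorem [RS, Theorem 1.2], applied to $G(x,\cdot)$ with its pole cut off. See also [HN, §2.2].

**(G3)** For bounded measurable $\phi$, the potential $G[\phi]$ is the unique $v\in C(\mathbb R^N)$ that vanishes outside $\Omega$ and satisfies $Lv=\phi$ in $\mathcal D'(\Omega)$. If $\phi\in C_c^\infty(\Omega)$, then $v$ is smooth in $\Omega$ and $|D^2v|\le C_\phi\,\rho^{-2}$.

For the potential theory behind (G3), see [B+]. The last estimate holds because $v$ is the Riesz potential of $\phi$ minus a bounded $s$-harmonic function, whose Poisson formula in $B(x,\rho(x)/2)$ can be differentiated twice.

### The kernel bound

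From (G1),
$$0\le K(x,y)\le C\,r^{2s-N}\,(r+\rho(x))^{-s}.\tag{5}$$
Indeed, if $\rho(x)\le2r$, use the second term of the minimum. Otherwise $\rho(y)\ge(r+\rho(x))/3$, and we use the first. The bound extends to $y\in\partial\Omega$ by continuity. In particular,
$$K(x,y)\le Cr^{s-N},\qquad \rho(x)^sK(x,y)\le Cr^{2s-N}.\tag{6}$$

Let $\mathcal M=C(\overline\Omega)^*$ be the space of finite signed measures on $\overline\Omega$, and let $\rightharpoonup$ denote weak-\* convergence. Put $K\sigma(x)=\int K(x,y)\,d\sigma(y)$.

By (6), $\sup_y\int_\Omega K(x,y)\,dx<\infty$. Hence $K$ maps $\mathcal M$ boundedly into $L^1(\Omega)$. By symmetry of $G$, it also follows that $|G[\phi]|\le C\|\phi\|_\infty\,\rho^s$.

### Equivalence of (1) and (3)

Let $\xi\in\mathbb X$ and $\psi\in C_c^\infty(\Omega)$. Letting $\varepsilon\to0$ in $\int\xi L_\varepsilon\psi=\int\psi L_\varepsilon\xi$ shows that the pointwise and distributional meanings of $L\xi$ agree. So $\xi=G[L\xi]$ by (G3). By Fubini's theorem, (1) therefore says that
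$$\int_\Omega\big(u-G[\tau-f(u)]-M[\mu]\big)\,L\xi\,dx=0\qquad\text{for all }\xi\in\mathbb X.$$
This is equivalent to (3) holding a.e., because
$$\phi\in C_c^\infty(\Omega)\quad\Longrightarrow\quad \xi=G[\phi]\in\mathbb X\ \text{ and }\ L\xi=\phi.\tag{7}$$
In (7), only the majorant needs checking. By (G3),
$$|2\xi(x)-\xi(x+z)-\xi(x-z)|\le C\min\{1,|z|^2\rho(x)^{-2}\}.$$
Integrating against $j_\varepsilon$ gives $|L_\varepsilon\xi|\le C\rho^{-2s}$, which belongs to $L^1(m)$.

### Merging the data

By (G1) and (G2), $K(x_0,\cdot)$ is positive and continuous on $\partial\Omega$, and $M(x,z)=K(x,z)/K(x_0,z)$. Define
$$\nu=\rho^s\tau+\frac{\mu}{K(x_0,\cdot)}\in\mathcal M .$$
Then $K\nu^\pm=G[\tau^\pm]+M[\mu^\pm]$. Ordered data give ordered measures $\nu$, and weak convergence of the data implies $\nu_n\rightharpoonup\nu$. The problem has become
$$u=K\big(\nu-f(u)\,m\big),\qquad f(u)\in L^1(m).\tag{8}$$

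## 4. Two lemmas

**Lemma 1 (continuity).** *For every $\sigma\in\mathcal M$ we have $f(K\sigma)\in L^1(m)$. If $\sigma_n\rightharpoonup\sigma$, then*
$$K\sigma_n\to K\sigma\ \text{ in }L^1(\Omega),\qquad f(K\sigma_n)\to f(K\sigma)\ \text{ in }L^1(m).$$

*Proof.* The norms $\|\sigma_n\|$ are bounded, by the uniform boundedness principle. Given $\varepsilon>0$, choose a continuous $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. Split $K$ into $K_{\rm far}=\chi(r)K$ and $K_{\rm near}=K-K_{\rm far}$. By (6) and Fubini's theorem,
$$|K_{\rm far}\sigma_n|\le C_0\varepsilon^{s-N},\qquad \int_\Omega|K_{\rm near}\sigma_n|\,dx\le C_0\varepsilon^{s},\qquad \int_\Omega|K_{\rm near}\sigma_n|\,dm\le C_0\varepsilon^{2s}.\tag{9}$$
Here $C_0$ is independent of $n$ and $\varepsilon$, and the same bounds hold for $\sigma$.

Since $K_{\rm far}(x,\cdot)\in C(\overline\Omega)$, we have $K_{\rm far}\sigma_n\to K_{\rm far}\sigma$ pointwise and boundedly. Thus $\limsup_n\|K\sigma_n-K\sigma\|_{L^1(\Omega)}\le2C_0\varepsilon^s$. As $\varepsilon$ is arbitrary, $v_n:=K\sigma_n\to K\sigma$ in $L^1(\Omega)$.

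Next, given $t>0$, choose $\varepsilon$ so that $C_0\varepsilon^{s-N}=t/2$. By (9) and Chebyshev's inequality,
$$m\{|v_n|>t\}\le m\{|K_{\rm near}\sigma_n|>t/2\}\le 2C_0\varepsilon^{2s}/t=Ct^{-q}.$$
The function $F(t)=f(t)-f(-t)$ is nondecreasing, and $|f(t)|\le F(|t|)$. So for $R\ge1$,
$$\int_{\{|v_n|>R\}}|f(v_n)|\,dm\le C\sum_{i\ge0}F(2^{i+1}R)\,(2^iR)^{-q}\le C'\int_{R}^\infty F(t)\,t^{-1-q}\,dt .$$
By (2), this tends to $0$ as $R\to\infty$, uniformly in $n$. On $\{|v_n|\le R\}$ we have $|f(v_n)|\le F(R)$. Hence the functions $f(v_n)$ are uniformly integrable for the finite measure $m$. Taking a constant sequence gives the first assertion.

Finally, $f(v_n)\to f(K\sigma)$ in measure because $f$ is continuous. Vitali's theorem gives convergence in $L^1(m)$. ∎

Every bounded sequence in $\mathcal M$ has a weak-\* convergent subsequence. So Lemma 1 implies:
$$\sigma\mapsto f(K\sigma)\ \text{ maps bounded subsets of }\mathcal M\text{ to relatively compact subsets of }L^1(m).\tag{10}$$

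**Lemma 2 (maximum principle).** *Let $w=K\sigma$, where $\sigma\in\mathcal M$ satisfies $\sigma\le g\,m$ for some $0\le g\in L^1(m)$. If $w<0$ a.e. on $\{g>0\}$, then $w\le0$ a.e. in $\Omega$.*

*Proof.* Fix $0\le\phi\in C_c^\infty(\Omega)$ and put $\xi=G[\phi]\ge0$. Let $v=G[\psi]$ with $\psi\in C_c^\infty(\Omega)$, and let $E=\{v>0\}$. Then
$$\int_E(\xi L_\varepsilon v-vL_\varepsilon\xi)\,dx=\int_E\int_{\mathbb R^N}\big(v(x)\xi(y)-\xi(x)v(y)\big)\,j_\varepsilon(x-y)\,dy\,dx\ \ge0,$$
because the integrand is antisymmetric on $E\times E$ and nonnegative on $E\times E^c$. By (7) and the bound $|v|+\xi\le C\rho^s$, dominated convergence applies as $\varepsilon\to0$. It gives
$$\int_\Omega v^+\phi\,dx\le\int_{\{v>0\}}\psi\,\xi\,dx.\tag{11}$$

Write $\sigma=gm-\lambda$ with $\lambda\ge0$. Choose $g_n,h_n\in C_c^\infty(\Omega)$ with
$$g_n\to g\ \text{ in }L^1(m),\qquad h_n\ge0,\qquad h_nm\rightharpoonup\lambda.$$
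To construct $h_n$, cut $\overline\Omega$ into finitely many Borel pieces of diameter less than $1/n$. Replace the $\lambda$-mass of each piece by a smooth nonnegative bump with that $m$-integral, supported in $\Omega$ within distance $1/n$ of the piece.

By Lemma 1, $w_n=G[g_n-h_n]=K((g_n-h_n)m)$ tends to $w$ in $L^1(\Omega)$. After passing to a subsequence, it also converges a.e. By (11),
$$\int_\Omega w_n^+\phi\,dx\le\int_{\{w_n>0\}}g_n\,\xi\,dx\le C\|g_n-g\|_{L^1(m)}+C\int_{\{w_n>0\}}g\,dm .$$
By hypothesis, $\mathbf 1_{\{w_n>0\}}\to0$ a.e. on $\{g>0\}$, so the right side tends to $0$. Thus $\int w^+\phi\,dx=0$ for every such $\phi$, and $w\le0$ a.e. ∎

## 5. Proof of the theorem

**Monotonicity and uniqueness.** Let $u_1,u_2$ solve (8) with $\nu_1\le\nu_2$. Then
$$u_1-u_2=K\big(\nu_1-\nu_2+(f(u_2)-f(u_1))\,m\big).$$
Take $g=(f(u_2)-f(u_1))^+$. Where $g>0$ we have $u_1<u_2$, since $f$ is nondecreasing. Lemma 2 gives $u_1\le u_2$.

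**The bounds (4).** If $u$ solves (8), then $u-K\nu^+=K(-\nu^--f(u)m)$. Take $g=f(u)^-$. Where $g>0$ we have $u<0\le K\nu^+$, so Lemma 2 gives $u\le K\nu^+$. The same argument for $-u-K\nu^-$, with $g=f(u)^+$, gives $u\ge-K\nu^-$. This proves (4). It also gives
$$|f(u)|\le f(K|\nu|)-f(-K|\nu|).\tag{12}$$

**Existence.** We use Schaefer's theorem [GT, Theorem 11.3]: a continuous map $T$ of a Banach space into itself, taking bounded sets to relatively compact sets, has a fixed point if the solutions of $g=\theta Tg$, $0\le\theta\le1$, form a bounded set.

On $L^1(m)$ define
$$Tg=f\big(K(\nu-gm)\big).$$
This map is continuous by Lemma 1 and compact by (10). If $g=\theta Tg$, then $u=K(\nu-gm)$ solves (8) with $\theta f$ in place of $f$. Applying (12) to $\theta f$ gives
$$|g|\le f(K|\nu|)-f(-K|\nu|),$$
and the right side is a fixed element of $L^1(m)$. So $T$ has a fixed point $g$, and $u=K(\nu-gm)$ solves (8).

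**Stability.** Let $\nu_n\rightharpoonup\nu$, and put $\sigma_n=\nu_n-f(u_n)m$, so that $u_n=K\sigma_n$. The sequence $(\nu_n)$ is bounded in $\mathcal M$. By (12) and (10), so is $(\sigma_n)$.

Suppose a subsequence of $(\sigma_n)$ converges weak-\* to $\sigma$. Along it, $f(u_n)\to f(K\sigma)$ in $L^1(m)$ by Lemma 1, so $\sigma=\nu-f(K\sigma)m$. Thus $K\sigma$ solves (8). By uniqueness, $K\sigma=u$ and $\sigma=\nu-f(u)m$.

The whole sequence $(\sigma_n)$ therefore converges weak-\* to this $\sigma$. Lemma 1 gives $u_n\to u$ in $L^1(\Omega)$ and $f(u_n)\to f(u)$ in $L^1(m)$.

If $|f|^{p-1}f$ satisfies (2), apply Lemma 1 to that function as well. The inequality $|a-b|^p\le2^{p-1}\big||a|^{p-1}a-|b|^{p-1}b\big|$ then gives $f(u_n)\to f(u)$ in $L^p(m)$. ∎

The stability argument used only $\nu_n\rightharpoonup\nu$. So it also covers interior sources that move to the boundary and become boundary data in the limit.

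## 6. Complements

The proof of the theorem is complete. The same kernel bounds also give the boundary behaviour of the solution. Here $u$ is the pointwise representative defined by (3).

### (a) The boundary trace

Let $\Sigma_\beta=\{x\in\Omega:\rho(x)=\beta\}$. *If $s>1/2$, then $u$ has trace $\mu$ in the sense of [NV]:*
$$\lim_{\beta\to0}\ \beta^{1-s}\int_{\Sigma_\beta}|u-M[\mu]|\,dS=0.$$

*Proof.* We have $u-M[\mu]=K\sigma$, where $\sigma=\rho^s\tau-f(u)m$ is carried by $\Omega$. The quantity above is at most $\int k_\beta\,d|\sigma|$, where
$$k_\beta(y)=\beta^{1-s}\int_{\Sigma_\beta}K(x,y)\,dS(x).$$
Since $\partial\Omega$ is $C^2$, the area of $\Sigma_\beta\cap B(y,r)$ is at most $Cr^{N-1}$, uniformly for small $\beta$. The bound (5) decreases in $r$, so
$$k_\beta(y)\le C\beta^{1-s}\int_0^\infty\frac{r^{2s-2}}{(r+\beta)^{s}}\,dr=C\int_0^\infty\frac{t^{2s-2}}{(1+t)^{s}}\,dt<\infty.$$
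For fixed $y\in\Omega$ we have $k_\beta(y)=O(\beta^{1-s})$. Dominated convergence finishes the proof. ∎

The remark after Theorem B in [NV] conjectures that $G[\tau]$ has trace zero also for $s\le1/2$. This is false. Take $\tau=\sum_i2^{-i}\delta_{y_i}$ with $\rho(y_i)\to0$. By (G1), $G[\tau]\ge c_i|x-y_i|^{2s-N}$ near $y_i$. For $s\le1/2$, its integral over $\Sigma_{\rho(y_i)}$ is therefore infinite for all large $i$. In that range the boundary condition is understood through (1).

### (b) Dirac data (Theorem D of [NV])

*If $\tau=0$ and $\mu=k\delta_z$ with $k>0$, then $u(x)/M(x,z)\to k$ as $x\to z$.*

*Proof.* Put $d=|x-z|$. By (G1), $M(x,z)\asymp\rho(x)^sd^{-N}$. By (G1), (6) and symmetry, $G(x,y)\le C\rho(x)^sr^{-N}\min\{\rho(y),r\}^s$. By (4), $0\le u(y)\le C|y-z|^{s-N}$. Splitting the integral at $r=d/2$, we get
$$0\le k-\frac{u(x)}{M(x,z)}=\frac{G[f(u)](x)}{M(x,z)}\le C\int_{\{r\ge d/2\}}\Big(\frac dr\Big)^Nf(u(y))\,dm(y)+Cd^{N+s}f(Cd^{s-N}).$$
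The first term tends to $0$ by dominated convergence. The second tends to $0$ because $t^{-q}f(t)\le q\int_t^\infty f(a)a^{-1-q}\,da\to0$ as $t\to\infty$. ∎

### (c) The range of $p$ in part II is optimal

Suppose that $|f|^{p-1}f$ violates (2). Replacing $f(t)$ by $-f(-t)$ and $u$ by $-u$ if necessary, we may assume $\int_1^\infty f(t)^pt^{-1-q}\,dt=\infty$.

Take $\tau=0$ and $\mu=\delta_z$. By (b), $u\ge c|x-z|^{s-N}$ in a small interior cone with vertex $z$, on which $\rho\asymp|x-z|$. Hence
$$\int_\Omega f(u)^p\,dm\ge c\int_0^{r_0}f(cr^{s-N})^p\,r^{N+s-1}\,dr=c'\int_{t_0}^\infty f(t)^p\,t^{-1-q}\,dt=\infty .$$
So $f(u)$ does not even belong to $L^p(m)$.

## References

[A] N. Abatangelo, *Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian*, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1310.3193.

[AGV] N. Abatangelo, D. Gómez-Castro, J. L. Vázquez, *Singular boundary behaviour and large solutions for fractional elliptic equations*, arXiv:1910.00366.

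[B+] K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song, Z. Vondraček, *Potential Analysis of Stable Processes and its Extensions*, Lecture Notes in Math. 1980, Springer, 2009.

[BJK] K. Bogdan, S. Jarohs, E. Kania, *Semilinear Dirichlet problem for the fractional Laplacian*, Nonlinear Anal. 193 (2020).

[BVW] I. Biočić, Z. Vondraček, V. Wagner, *Semilinear equations for non-local operators: beyond the fractional Laplacian*, Nonlinear Anal. 207 (2021); arXiv:2010.06240.

[CS] Z.-Q. Chen, R. Song, *Estimates on Green functions and Poisson kernels for symmetric stable processes*, Math. Ann. 312 (1998), 465–501.

[CV] H. Chen, L. Véron, *Semilinear fractional elliptic equations involving measures*, J. Differential Equations 257 (2014); arXiv:1305.0945.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GV] A. Gmira, L. Véron, *Boundary singularities of solutions of some nonlinear elliptic equations*, Duke Math. J. 64 (1991), 271–324.

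[HN] P.-T. Huynh, P.-T. Nguyen, *Compactness of Green operators with applications to semilinear nonlocal elliptic equations*, arXiv:2209.06502.

[KR] T. Klimsiak, A. Rozkosz, *Dirichlet problem for semilinear partial integro-differential equations: the method of orthogonal projection*, arXiv:2304.00393.

[NV] P.-T. Nguyen, L. Véron, *Boundary singularities of solutions to semilinear fractional equations*, Adv. Nonlinear Stud. 18 (2018); arXiv:1705.01310.

[RS] X. Ros-Oton, J. Serra, *The Dirichlet problem for the fractional Laplacian: regularity up to the boundary*, J. Math. Pures Appl. 101 (2014), 275–302.
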